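\documentclass{article}
\usepackage{geometry,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\mbz}{\mathbb{Z}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcq}{\mathcal{Q}}
\newcommand{\mcs}{\mathcal{S}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\EP}{Erd\H{o}s-P\'osa}

\title{Packing minors, cycles, and $A$-paths\\ in directed group-labelled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Robertson and Seymour, the graphs containing a fixed graph $H$ as a minor satisfy the \EP{} property exactly when $H$ is planar.
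For every finite group $\Gamma$, abelian or not, we prove the corresponding characterization for all families of 2-connected directed $\Gamma$-labelled graphs.
In particular, we determine which constraints on the weight of a cycle give the \EP{} property, and find nonabelian examples with no abelian counterpart.
We do the same for $A$-paths over arbitrary groups, which solves a problem of Thomas and Yoo.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group, written multiplicatively.
A \emph{directed $\Gamma$-labelled graph} is a finite graph, possibly with loops and parallel edges, in which every edge has an orientation and a label in $\Gamma$.
A walk $W$ may use edges in either direction. Its \emph{weight} $\gamma(W)$ is the product of the labels in order, with the label inverted whenever an edge is traversed backwards.
We identify an edge labelled $g$ with the reversed edge labelled $g^{-1}$.
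A class of subgraphs satisfies the \emph{\EP{} property} if, for some function $f$, every graph without $k$ vertex-disjoint subgraphs in the class has a \emph{hitting set} of size at most $f(k)$, that is, a vertex set meeting all of them.

Erd\H{o}s and P\'osa \cite{ErdPos} established this property for cycles, and Robertson and Seymour \cite{RobSey} proved that it holds for the graphs with an $H$ minor if and only if $H$ is planar.
The basic result for labelled graphs concerns \emph{$A$-paths}, the paths with two distinct ends in a vertex set $A$ and no other vertex in $A$.
It is due to Chudnovsky et al.\ \cite{Chu} for $K=\{1\}$ and to Pap in general.

\begin{theorem}[Pap \cite{Pap}; see section 3 of \cite{MMW} for this form]\label{thm:pap}
Let $K$ be a subgroup of a group $\Gamma$, let $G$ be a directed $\Gamma$-labelled graph, and let $A\subseteq V(G)$.
If $G$ does not have $k$ disjoint $A$-paths with weight outside $K$, then some set of at most $2k-2$ vertices meets all such paths.
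\end{theorem}

Which constraints on the weight preserve the \EP{} property?
For paths and cycles this is well understood in the \emph{undirected} model, where $\Gamma$ is abelian and an edge contributes the same label in both directions.
Thomas and Yoo \cite{ThoYoo} settled the case of $A$-paths with one prescribed weight, Kwon and Yoo \cite{KwoYoo} extended this to arbitrary sets of weights in a finite abelian group, and Gollin, Hendrey, Kwon, Oum, and Yoo \cite{Gol} gave the characterization for cycles.

In the directed model, earlier work treats particular constraints.
Huynh, Joos, and Wollan \cite{HJW} found the obstructions for cycles whose weight is nontrivial in each of two groups.
Thomas and Yoo \cite{ThoYoo} showed that $A$-paths of weight $1$ satisfy the \EP{} property precisely when $\Gamma$ is finite, crediting B\"oltz with an independent proof of sufficiency. They asked for a characterization when the weight is to lie in $\{\ell,\ell^{-1}\}$.

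In this paper, we answer the general question in the directed model for $A$-paths, for cycles, and for all 2-connected minors.
To \emph{shift} at a vertex $v$ by $g\in\Gamma$ is to multiply the labels of the edges leaving $v$ by $g$ on the left, and those of the edges entering $v$ by $g^{-1}$ on the right.
A \emph{minor} of a labelled graph is obtained by shifting, deleting vertices and edges, and contracting non-loop edges labelled $1$.
A labelled graph is \emph{$K$-balanced} if shifting can bring all its labels into the subgroup $K$, and \emph{balanced} if it is $\{1\}$-balanced.
We count all cycles, including loops, as 2-connected.

Let $\mcf$ be a family of 2-connected labelled graphs.
An \emph{$\mcf$-model} is a labelled graph that has a minor in $\mcf$ and has no proper subgraph with this property.
We call a subgroup $K$ \emph{clean} if no member of $\mcf$ is $K$-balanced.

Two classes take over the role of the planar graphs.
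A \emph{base} is a graph embedded in the closed lower half-plane with all labels equal to $1$.
Let $v_1,\dots,v_{2n}$, where $n\geq0$, be vertices of a base that lie on the $x$-axis in this order.
Adding an edge labelled $c$ from $v_i$ to $v_{2n+1-i}$ for each $i\in[n]$ gives a \emph{$c$-cylinder}.
Adding instead an edge from $v_{2i-1}$ to $v_{2i}$ for each $i\in[n]$, the first $j$ labelled $a$ and the rest labelled $b$ for some $0\leq j\leq n$, gives an \emph{$(a,b)$-strip}.
Let $\mcc(c)$ and $\mcs(a,b)$ be the classes of minors of $c$-cylinders and of $(a,b)$-strips.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite group and let $\mcf$ be a family of 2-connected directed $\Gamma$-labelled graphs.
Then $\mcf$-models satisfy the \EP{} property if and only if the following hold for all $a,b,c\in\Gamma$ and all nonempty $X\subseteq\Gamma$.
\begin{itemize}
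\item[\rm(C1)] If $\gen{c}$ is not clean, then $\mcf\cap\mcc(c)\neq\emptyset$.
\item[\rm(C2)] If $\gen{a,b}$ is not clean, then $\mcf\cap\mcs(a,b)\neq\emptyset$.
\item[\rm(C3)] If $\gen{c^2}$ is clean, then $\gen{c}$ is clean.
\item[\rm(C4)] If $\gen{a}$, $\gen{b}$, and $\gen{ab}$ are clean, then $\gen{a,b}$ is clean.
\item[\rm(C5)] If $\gen{b}$ and $\gen{a,bab^{-1}}$ are clean, then $\gen{a,b}$ is clean.
\item[\rm(C6)] If $\gen{x,y}$ is clean for all $x,y\in X$, then $\gen{X}$ is clean.
\end{itemize}
\end{theorem}

For the trivial group this is the 2-connected case of the theorem of Robertson and Seymour.
A related characterization, for 2-connected minors with marked vertices, is due to Bruhn, Joos, and Schaudt \cite{BJS}; their condition on the outer face resembles (C2).
For cycles, Theorem \ref{thm:main} becomes a condition on the multiplication table of $\Gamma$.

\begin{theorem}\label{thm:cycles}
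Let $\Gamma$ be a finite group, let $\Lambda\subseteq\Gamma$ be closed under conjugation and inversion, and let $\Omega=\Gamma\setminus\Lambda$.
Then cycles with weight in $\Lambda$ satisfy the \EP{} property if and only if either $1\in\Lambda$ or the following hold for all $a,b,c\in\Gamma$:
\begin{itemize}
\item[\rm(E1)] $a\in\Omega$ if and only if $a^2\in\Omega$;
\item[\rm(E2)] if $a,b,c,ab,ac,bc\in\Omega$, then $abc\in\Omega$;
\item[\rm(E3)] if $a,b,aba^{-1}b^{-1}\in\Omega$, then $ab\in\Omega$.
\end{itemize}
\end{theorem}

When $\Gamma$ is abelian and $1\in\Omega$, these conditions say that $\Omega$ is a subgroup of odd index.
Nonabelian groups have further solutions.
If $\Gamma$ has no element of order four, then $\Omega=\{g:g^2=1\}$ is one: the elements in (E2) then commute, and the commutator in (E3) equals $(ab)^2$.
Thus cycles whose weight has order three in $S_3$, or order three or five in $A_5$, satisfy the \EP{} property.
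For many groups, on the other hand, labels give no new positive cases.

\begin{cor}\label{cor:planar}
In the setting of Theorem \ref{thm:main}, let $\mcf\neq\emptyset$. Suppose that $\Gamma$ is a 2-group, or that $\Gamma$ is abelian, $|\Gamma|\neq3$, and $|\mcf|=1$.
Then $\mcf$-models satisfy the \EP{} property if and only if $\mcf$ has a balanced planar member.
\end{cor}

For $A$-paths we allow infinite groups, and the bound is linear whenever it exists.

\begin{theorem}\label{thm:paths}
Let $\Gamma$ be a group and let $\Lambda\subseteq\Gamma$ be closed under inversion.
Then $A$-paths with weight in $\Lambda$ satisfy the \EP{} property if and only if
\begin{itemize}
\item[\rm(i)] $\Gamma\setminus\Lambda$ is a subgroup, or
\item[\rm(ii)] for some $r\geq1$, every sequence $g_0,\dots,g_r$ in $\Gamma$ has $g_i^{-1}g_j\in\Lambda$ for some $i\neq j$.
\end{itemize}
One can take $f(k)=2(k-1)$ in case {\rm(i)} and $f(k)=6r(k-1)$ in case {\rm(ii)}.
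\end{theorem}

For finite $\Gamma$, condition (ii) just says that $1\in\Lambda$.
The problem of Thomas and Yoo is a special case.

\begin{cor}\label{cor:problem}
$A$-paths with weight in $\{\ell,\ell^{-1}\}$ satisfy the \EP{} property if and only if $\ell=1$ and $\Gamma$ is finite, or $\Gamma=\gen{\ell}$ has order two, three, or four.
\end{cor}

The obstructions behind (C2), (C3), (C5), and (C6) are adapted from the surface grids of \cite{RobSey}, Escher walls \cite{Ree}, and the examples of \cite{HJW,Gol}.
Conditions (C1) and (C4) have a different source.
Simple curves on a sphere with two or three holes realize very few elements of the group generated by the labels.
By allowing crossings along the boundary only, we make every element available while keeping all packings small.

For sufficiency, we attach paths to a wall so that their weights generate larger and larger subgroups.
Growing a subgroup in this way goes back to Geelen and Gerards \cite{GeeGer}, and McCarty, McFarland, and Wollan \cite{MMW} combined it with Theorem \ref{thm:pap} to study immersions.
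Walls with several families of attached paths are also the main tool of \cite{Gol,KwoYoo}.

In section \ref{sec:weights}, we deduce Theorem \ref{thm:cycles} and Corollary \ref{cor:planar} from Theorem \ref{thm:main}, and prove the results on $A$-paths.
Section \ref{sec:prelim} contains the tools we need on tangles and surfaces.
Theorem \ref{thm:main} is proved in section \ref{sec:main}.

\section{Cycles and $A$-paths with prescribed weights}\label{sec:weights}

All labelled graphs are directed from now on, and a \emph{model} is an $\mcf$-model.
A 2-connected minor of a graph is a minor of one of its blocks, so models are 2-connected.

In a connected labelled graph $H$, the weights of the closed walks at a vertex $v$ form a subgroup.
Shifting until a spanning tree has all labels $1$ shows that $H$ is $K$-balanced if and only if this subgroup is conjugate to a subgroup of $K$.
It also shows that two labellings of $H$ differ by shifts if they agree on the closed walks at $v$ up to a common conjugation.
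Hence minors of $K$-balanced graphs are $K$-balanced, and $K$ is clean if and only if no model is $K$-balanced.
Subgroups and conjugates of clean subgroups are clean.

\subsection{Consequences of Theorem \ref{thm:main}}

The class $\mcs(1,1)$ consists of the balanced planar graphs, and it is contained in every $\mcc(c)$ and every $\mcs(a,b)$.
So if $\mcf$ has a balanced planar member, then no subgroup is clean and (C1)--(C6) hold.

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Let $\mcf$ consist of the loops with label in $\Lambda$.
The models are the cycles with weight in $\Lambda$, and a subgroup is clean if and only if it is contained in $\Omega$.
By the remark above we may assume that $1\in\Omega$.
A cycle in a $c$-cylinder is a simple closed curve in an annulus, so its weight is $1$ or $c^{\pm1}$.
Thus (C1) says exactly that $\gen{c}\subseteq\Omega$ for all $c\in\Omega$.

Suppose that (C1)--(C6) hold.
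Then (E1) follows from (C1) and (C3).
By (C1) and (C4), $\gen{a,b}$ is clean whenever $a,b,ab\in\Omega$.
Together with (C6) this gives (E2).
Applied to the elements $a$ and $ba^{-1}b^{-1}$, and followed by (C5), it gives (E3).

Conversely, suppose that (E1)--(E3) hold.
We claim that if $X\subseteq\Omega$ and $xy\in\Omega$ for all $x,y\in X$, then $\gen{X}\subseteq\Omega$.
Indeed, a product of at least three elements of $X$ has the form $xyw$, where $x,y,w,xy,xw,yw$ are all shorter products, so it lies in $\Omega$ by (E2) and induction.
As $\Gamma$ is finite, this proves the claim.
By (E1), and since $ba$ is conjugate to $ab$, the claim applies to $\{a\}$ when $a\in\Omega$ and to $\{a,b\}$ when $a,b,ab\in\Omega$.
This gives (C1), (C4), and (C6), and then (C3) and (C5) follow from (E1) and (E3).
Finally, if $\gen{a,b}$ is not clean, then one of $a,b,ab$ lies in $\Lambda$. Each of these is the weight of a cycle in an $(a,b)$-strip, so (C2) holds.
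\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:planar}]
Suppose that (C1)--(C6) hold and that $\mcf$ has no balanced planar member.
Let $N$ be the set of all $c$ such that $\gen{c}$ is clean.
Then $1\in N$ by (C2).
Since $\Gamma$ is not clean, (C4) and (C6) give $N\neq\Gamma$.
If $\Gamma$ is a 2-group, this contradicts (C3).

Now let $\Gamma$ be abelian and $\mcf=\{H\}$.
By (C5) and (C3), $N$ is a subgroup of odd index, so $|\Gamma\setminus N|\geq2|N|$.
The graph $H$ is not balanced, so it has a cycle of weight $g\neq1$.
For each $c\notin N$ we have $H\in\mcc(c)$, and hence $c=g^{\pm1}$.
Thus $|\Gamma\setminus N|\leq2$ and $|\Gamma|=3$, a contradiction.
\end{proof}

\subsection{Grids with clusters}

The following construction is used for both paths and minors.
Let $K$ be a finite subgroup of $\Gamma$, let $b_1,\dots,b_m\in\Gamma$, and let $d\geq2$.
To define $G_n=G_n(K,d;b_1,\dots,b_m)$, start with a base that is a grid with $n+1$ rows and $(1+2m+d)n$ columns, with its top row on the $x$-axis.
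Divide the top row from left to right as follows.
\begin{itemize}
\item The first $n$ vertices form a set $A$.
\item For each $i\in[m]$ in turn, the next $2n$ vertices are paired by $n$ nested edges labelled $b_i$. These are directed from left to right and drawn as concentric semicircles above the axis.
\item The remaining vertices form $n$ \emph{clusters} of $d$ consecutive vertices. Every two vertices of a cluster are joined by $|K|$ new \emph{cluster edges}, one with each label in $K$. These are drawn in the closed half-disc above the axis that has the cluster as its diameter.
\end{itemize}
Edges cross only inside the half-discs.
Let $p_i$ be a point above the axis and below the innermost semicircle of the $i$-th family, and let $\rho_i$ be the vertical ray going up from $p_i$.
It crosses the semicircles of this family and no other edge.

\begin{lemma}\label{lem:route}
Let $Z\subseteq V(G_n)$ with $|Z|\leq n-d$, and let $s_0+2(s_1+\dots+s_m)\leq d$.
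Then $G_n-Z$ contains a cluster $Q$ and disjoint paths with no internal vertex in $A\cup Q$, of which $s_0$ go from $A$ to $Q$ and have weight $1$, and $s_i$ have both ends in $Q$ and weight $b_i$ for each $i\in[m]$.
\end{lemma}
\begin{proof}
Choose a cluster $Q$, $s_0$ vertices of $A$, and $s_i$ semicircles of the $i$-th family, so that all the columns involved avoid $Z$.
Pair the chosen vertices of $A$ and the ends of the chosen semicircles with vertices of $Q$ in nested order.
Join each pair through its two columns and one row. There are at least $d$ rows below the top row that avoid $Z$, and we use deeper rows for outer pairs.
\end{proof}

Let $\mcm$ be a set of disjoint connected subgraphs of $G_n$, each containing a cluster edge.
We define a simple curve $\sigma_i$ from $p_i$ to infinity, called the \emph{$i$-th cut} for $\mcm$.
If $\rho_i$ meets no member of $\mcm$, then $\sigma_i=\rho_i$.
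Otherwise $\sigma_i$ follows $\rho_i$ until it first meets a member of $\mcm$, follows a path in that member until it first reaches a vertex of a cluster, and then goes vertically up.
In this case $\sigma_i$ meets only one half-disc, and every member of $\mcm$ that it meets has a vertex in the corresponding cluster.
In either case,
\begin{equation}\label{eq:cut}
\text{each cut meets at most $d$ members of $\mcm$.}
\end{equation}

\subsection{$A$-paths}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
Let $\Omega=\Gamma\setminus\Lambda$, and call an $A$-path \emph{good} if its weight is in $\Lambda$.
Case (i) is Theorem \ref{thm:pap}.
For case (ii) we use the frame argument of \cite{BHJ,ThoYoo}.
Suppose that there are no $k$ disjoint good paths.
Let $F$ be a maximal subcubic forest such that each component contains a good path and meets $A$ exactly in its leaves.
The vertices of degree 1 or 3 in $F$ form a hitting set. Indeed, given a good path avoiding them, we could add to $F$ either the whole path or its segment up to its first vertex in $F$.

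Let $T$ be a component of $F$ with $\lambda$ leaves.
Applying (ii) to the weights of the paths from a fixed vertex shows that any $r+1$ leaves include the two ends of a good path.
Root $T$ at a leaf. Repeatedly remove a lowest vertex that has at least $r+1$ original leaves among its remaining descendants (counting itself), together with these descendants.
Each step removes a good path and at most $2r$ leaves, and at most $r$ leaves remain at the end.
As $T$ has at least one good path, it has at least $\lambda/3r$ disjoint good paths.
So $F$ has at most $3r(k-1)$ leaves, and the hitting set has size at most $6r(k-1)$.

Now suppose that (i) and (ii) both fail.
We construct graphs with boundedly many disjoint good paths and no hitting set of bounded size.

\begin{description}
\item[Case 1:] $1\in\Lambda$.

We follow the construction for infinite groups in \cite{ThoYoo}.
Choose $g_1,\dots,g_n$ with $g_i^{-1}g_j\in\Omega$ for all $i\neq j$.
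Take a grid with $n$ rows, $2n$ columns, and all labels $1$.
Join the tops of columns $i$ and $n+i$ to new vertices $u_i$ and $w_i$ by edges labelled $g_i$ and directed away from the grid, and let $A$ be the set of new vertices.
The good paths are those from $u_i$ to $w_i$ for some $i$, and any two of them meet by planarity.
A set of fewer than $n$ vertices misses a row and, for some $i$, misses $u_i$, $w_i$, and their columns. So it is not a hitting set.

\item[Case 2:] $1\in\Omega$, and $c^j\in\Lambda$ for some $c\in\Omega$ and $j\geq2$.

Consider $G_n(\{1\},d;c)$ with $d=2j+2$.
Apply Lemma \ref{lem:route} with $s_0=2$ and $s_1=j$, and join the resulting paths by cluster edges. This gives an $A$-path of weight $c^j$ avoiding any given $n-d$ vertices.

Close each good path with a semicircle above the axis.
The weight of the path is $c^w$, where $w$ is the clockwise winding number of this closed curve about $p_1$, so $|w|\geq2$.
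Hence the curve is not simple, and the path uses a cluster edge.
For any set of disjoint good paths, each of these curves meets the cut $\sigma_1$, and it does so within the path.
By \eqref{eq:cut} the set has size at most $d$.

\item[Case 3:] $1\in\Omega$, and $\gen{c}\subseteq\Omega$ for all $c\in\Omega$.

Since $\Omega$ is not a subgroup, there are $a,b\in\Omega$ with $ab\in\Lambda$.
Take an $(a,b)$-strip whose base is a large grid, with $n$ added edges of each kind. Let $A$ consist of $n$ vertices of the top row to the left of these edges.
If a bounded set of vertices is deleted, the intact rows and columns carry a path from $A$ through an edge labelled $a$, then through an edge labelled $b$, and back to $A$, with weight $ab$.

Every good path uses added edges of both kinds.
Add one vertex adjacent to all of $A$, one adjacent to the midpoints of the edges labelled $a$, one adjacent to the midpoints of the edges labelled $b$, and a fourth vertex adjacent to these three.
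The result is planar, and two disjoint good paths would give it a $K_{3,3}$ minor. \qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:problem}]
If $\ell=1$, then (i) fails, and (ii) holds exactly when $\Gamma$ is finite.
If $\ell\neq1$, then (ii) fails.
A proper subgroup is no larger than its complement. So (i) holds exactly when $\Gamma=\{1,\ell,\ell^{-1}\}$, or $|\Gamma|=4$ and $\ell\neq\ell^{-1}$.
\end{proof}

The group of order four is an exception to the remark, made after the problem in \cite{ThoYoo}, that $\ell$ must lie in every nontrivial cyclic subgroup: in $\mbz/4\mbz$, having weight $\pm1$ is a parity constraint.

We use 2-connectivity in Theorem \ref{thm:main} to confine a model to one block, and we leave the general case open.

\begin{problem}
Extend Theorem \ref{thm:main} to families of connected labelled graphs.
\end{problem}

\section{Preliminaries}\label{sec:prelim}

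For the rest of the paper, $\Gamma$ is finite and $\mcf$ is fixed.
We assume that $\mcf\neq\emptyset$, since otherwise Theorem \ref{thm:main} is trivial.
For a subgraph $B$, a \emph{$B$-path} is a $V(B)$-path with no edge in $B$.

\begin{lemma}\label{lem:ear}
Let $B\subseteq L$ be loopless 2-connected labelled graphs such that all labels in $B$ are $1$, and let $K$ be a subgroup.
If every $B$-path in $L$ has weight in $K$, then $L$ is $K$-balanced.
\end{lemma}
\begin{proof}
Let $B'\supseteq B$ be a maximal 2-connected subgraph whose labels can be brought into $K$ by shifting outside $V(B)$, and perform these shifts.
They do not change the weights of $B$-paths.
If $B'\neq L$, then there is a $B'$-path $P$.
Two disjoint paths in $B'$ from the ends of $P$ to $V(B)$ extend $P$ to a $B$-path, so $\gamma(P)\in K$.
After shifting at its internal vertices we can add $P$ to $B'$, a contradiction.
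\end{proof}

\subsection{Tangles and meshes}

A \emph{separation} of $G$ is a pair $(C,D)$ of edge-disjoint subgraphs with union $G$, and its \emph{order} is $|V(C\cap D)|$.
A \emph{tangle of order $\theta$} is a set $\mct$ of separations of order less than $\theta$ that contains $(C,D)$ or $(D,C)$ for each such separation, such that no first side $C$ of a member contains every vertex and no three first sides have union $G$.

It is convenient to work with a slight generalization of walls.
A \emph{mesh} is a 2-connected graph that is the union of a sequence of disjoint paths, its \emph{rows}, and another sequence of disjoint paths, its \emph{columns}. We require that each row intersects each column in a nonempty path, and that these intersections occur in order along every row and every column.
An \emph{$n$-mesh} has at least $n$ rows and at least $n$ columns.
Taking the union of at least two rows and at least two columns, and then repeatedly deleting vertices of degree one, gives a \emph{submesh}.
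Rows are numbered from top to bottom.
The \emph{nails} of a mesh $W$ are the top ends of its columns, and a \emph{handle} of $W$ is a $W$-path between two nails.
A mesh is \emph{null} if all its labels are $1$.

\begin{theorem}[(2.3) in \cite{RST}]\label{thm:grid}
For every $r$ there exists $\theta>r$ such that, if $\mct$ is a tangle of order $\theta$ in $G$, then $G$ has a mesh with $r$ rows and $r$ columns such that $D$ contains one of its rows for every $(C,D)\in\mct$ of order less than $r$.
\end{theorem}

Call a mesh $W$ in $G$ \emph{central} if $D$ contains no model whenever $(C,D)$ is a separation and $C$ contains a submesh of $W$ with more than $|V(C\cap D)|$ columns.
Submeshes of a central mesh are central.
The next lemma combines the usual tangle of a minimal counterexample \cite{Wol,HJW} with a Ramsey argument in the spirit of Thomassen \cite{Tho}.

\begin{lemma}\label{lem:central}
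For every $n$ there exists $\theta$ with the following property.
Let $k\geq2$, and suppose that every labelled graph without $k-1$ disjoint models has a hitting set of size at most $h$.
If $G$ has neither $k$ disjoint models nor a hitting set of size at most $2h+3\theta$, then after shifting $G$ has a central null $n$-mesh.
\end{lemma}
\begin{proof}
Let $r$ be large in terms of $n$ and $|\Gamma|$, and take $\theta$ from Theorem \ref{thm:grid}.
Let $(C,D)$ be a separation of order less than $\theta$.
If both sides contain a model, then neither $C-V(D)$ nor $D-V(C)$ has $k-1$ disjoint models, and $G$ has a hitting set of size at most $2h+\theta$.
Since some model avoids $V(C\cap D)$, exactly one side contains a model.
Let $\mct$ consist of those $(C,D)$ for which this side is $D$.
Given three members of $\mct$, some model avoids all three separators, and it is then disjoint from all three first sides.
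Hence $\mct$ is a tangle.

Let $W$ be the mesh from Theorem \ref{thm:grid}.
Suppose that $C$ contains a submesh with more than $|V(C\cap D)|$ columns and that $D$ contains a model.
Then $(C,D)\in\mct$ has order less than $r$, so $D$ contains a row of $W$.
More than $|V(C\cap D)|$ columns of $W$ now meet both $C$ and $D$, which is impossible.
So $W$ is central.

The rows and the first column form a tree. Shift so that all its labels are $1$, and let $\varphi(i,j)$ be the weight of column $j$ from the first row to row $i$.
By the bipartite Ramsey theorem, $\varphi$ is constant on $I\times J$ for some sets $I$ and $J$ of size $n$.
In the corresponding submesh, each segment of a column between consecutive rows has weight $1$.
Shifting at the internal vertices of these segments makes the submesh null.
\end{proof}

\subsection{Patterns and surfaces}

Two disjoint pairs $x<y$ and $x'<y'$ of points on a line, with $x<x'$, are \emph{in series} if $y<x'$, \emph{nested} if $y'<y$, and \emph{crossing} otherwise.
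A \emph{pattern} $\pi$ is a finite set of \emph{bundles}, each with a label in $\Gamma$ and one of the types series, nested, and crossing.
A series bundle has one interval of the $x$-axis, every other bundle has two, and all these intervals are disjoint.

A matching of labelled edges with ends on the axis \emph{follows} $\pi$ if its edges can be assigned to the bundles as follows.
Each edge, directed from left to right, has the label of its bundle.
It has both ends in the interval of its bundle, or one end in each of the two intervals.
Any two edges of a bundle are in series, nested, or crossing according to the type of the bundle.
We apply the same definition to a set of disjoint handles of a mesh, placing the nails on the axis in order and using weights as labels.
A \emph{$\pi$-graph} is a base together with a matching that follows $\pi$, and $\mcg(\pi)$ is the class of minors of $\pi$-graphs.

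\begin{lemma}\label{lem:realize}
Let $\pi$ be a pattern and let $H\in\mcg(\pi)$.
\begin{itemize}
\item[\rm(a)] There exists $n$ such that, if a null $n$-mesh has a set of disjoint handles following $\pi$ with at least $n$ in each bundle, then the union of the mesh and these handles has an $H$ minor.
\item[\rm(b)] For every $z$ there is a $\pi$-graph that has an $H$ minor after the deletion of any $z$ vertices.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $H$ is a $\pi$-graph. Let $v_1,\dots,v_s$ be the ends of its matching, in order.
Approximating the drawing by a fine grid shows that the base is a minor of a grid, with the branch sets of $v_1,\dots,v_s$ meeting the top row in this order.
Using $s$ further rows, these branch sets can be extended to any $s$ prescribed vertices in the top row of any sufficiently large grid, by Menger's theorem and planarity.
A null mesh contracts to a null grid, with the nails going to the top row.
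Choosing the right number of handles from each bundle now gives (a).

For (b), take a $\pi$-graph whose base is a grid with at least $n+z$ rows and columns, with $n+z$ edges in each bundle.
After $z$ vertices are deleted, the intact rows and columns give a null $n$-mesh. At least $n$ edges of each bundle extend along intact columns to handles of this mesh, so (a) applies.
\end{proof}

Regard the lower half-plane as a disc.
For each nested or crossing bundle, attach a band along its two intervals, twisted if the bundle is crossing.
Call the resulting surface $\Sigma(\pi)$.
Every $\pi$-graph, without its series edges, is embedded in $\Sigma(\pi)$.

Fix an arc across the middle of each band.
The \emph{weight} of a curve in $\Sigma(\pi)$ is the product of the labels of the bundles whose arcs it crosses, in order, with the label inverted for a crossing from the right interval towards the left one.
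This is invariant under homotopy with fixed ends.
Suppose that a graph is embedded in $\Sigma(\pi)$, that each edge is labelled by its weight as a curve, and that series edges are added as $\pi$ prescribes.
Then the result lies in $\mcg(\pi)$: stretch a thin neighbourhood of each arc over its band, and subdivide the edges where they enter and leave the bands.

\begin{lemma}\label{lem:curves}
Let $\pi$ be a pattern.
\begin{itemize}
\item[\rm(a)] If $\Sigma(\pi)$ has a two-sided simple closed curve of weight $g$, then $\mcg(\pi)$ contains all disjoint unions of members of $\mcc(g)$.
\item[\rm(b)] Suppose that a simple arc of weight $w$ meets the boundary of $\Sigma(\pi)$ only at its ends. Suppose that it starts inside the interval of a series bundle labelled $a$, and ends inside the interval of a series bundle labelled $b$, possibly the same one.
Then for some $\varepsilon,\delta\in\{1,-1\}$, the class $\mcg(\pi)$ contains all disjoint unions of members of $\mcs(a^\varepsilon,wb^\delta w^{-1})$.
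\end{itemize}
\end{lemma}
\begin{proof}
A $g$-cylinder is embedded in an annulus so that a closed walk winding $j$ times has weight $g^j$.
Copy this embedding into a thin annulus along the curve in (a).
The labelling induced by $\Sigma(\pi)$ agrees with the original one on the closed walks at any vertex, up to a common conjugation, so the two differ by shifts.

The base of a strip lies in a disc, with the two kinds of added edges on two disjoint boundary arcs.
Copy it into a thin rectangle along the arc in (b), sending these boundary arcs to the two short sides, and add series edges there.
Shift so that all edges in the rectangle have label $1$, without shifting on the first short side.
The series edges on the two sides then have labels $a^\varepsilon$ and $wb^\delta w^{-1}$, where the signs depend only on the orientations of the short sides.

In both cases, parallel annuli or rectangles give disjoint unions.
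\end{proof}

\section{Packing 2-connected minors}\label{sec:main}

The proof of Theorem \ref{thm:main} has three parts.
In subsection \ref{sec:nec} we prove necessity. We build graphs that have no small hitting set, so that the \EP{} property gives many disjoint models, and we show that one of these models must be topologically simple.
In subsection \ref{sec:grow} we add handles to a central null mesh until their weights generate a subgroup that is not clean.
In subsection \ref{sec:proof} we use (C6) to discard all but two families of handles, and the other conditions to find disjoint models in what remains.

\subsection{Necessity of the conditions}\label{sec:nec}

Throughout this subsection we assume that $\mcf$-models satisfy the \EP{} property.
By Lemma \ref{lem:realize}(b), if $\mcf\cap\mcg(\pi)\neq\emptyset$, then there are $\pi$-graphs with arbitrarily many disjoint models.

\begin{lemma}\label{lem:series}
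If $m\geq1$ and $\gen{c_1,\dots,c_m}$ is not clean, then $\mcf\cap\mcs(c_i,c_j)\neq\emptyset$ for some $i\leq j$.
Consequently, {\rm(C2)} and {\rm(C6)} hold.
\end{lemma}
\begin{proof}
The second statement follows from the first, because $\mcs(a,a)\cup\mcs(b,b)\subseteq\mcs(a,b)$ and the members of $\mcs(a,b)$ are $\gen{a,b}$-balanced.

Take a member of $\mcf$ with all labels in $\gen{c_1,\dots,c_m}$ after shifting.
By subdividing, we see that it is a minor of a graph in which the edges of some matching have labels among $c_1,\dots,c_m$ and all other edges have label $1$.
Place the matching edges in series along the axis, sorted by label.
Draw the rest of the graph in the lower half-plane, and add a tube to remove each crossing.
This gives an orientable surface with one boundary component. Such a surface is homeomorphic to $\Sigma(\pi)$, where $\pi$ consists of series bundles labelled $c_1,\dots,c_m$ in this order, followed by nested bundles labelled $1$.
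So $\mcf\cap\mcg(\pi)\neq\emptyset$.

Let $\mcm$ be a very large set of disjoint models in a $\pi$-graph.
Glue a disc to the boundary of $\Sigma(\pi)$ to obtain a closed orientable surface $S$, and draw the series edges in this disc. They appear in a cyclic order. We first observe:
\begin{itemize}
\item[$(*)$] Given three disjoint intervals of this cyclic order, the number of members of $\mcm$ that use an edge from each interval is bounded in terms of $S$.
\end{itemize}
Indeed, for each interval we can add a vertex in the disc adjacent to the midpoints of its edges, without crossings. If there are $t$ such members, then $K_{3,t}$ embeds in $S$, and Euler's formula bounds $t$.

By $(*)$ we may assume, keeping $\mcm$ large, that all series edges used by its members belong to the bundles labelled $c_i$ and $c_j$, for fixed $i\leq j$.
Now put a single vertex $\omega$ in the disc and join it by a \emph{spoke} to the midpoint of every series edge.
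For $M\in\mcm$, let $M^+$ be the connected graph consisting of $M$ and the spokes to its series edges.

Suppose that a regular neighbourhood of some $M^+$ in $S$ has genus zero.
Then $M^+$ embeds in the sphere with the same cyclic order of edges at each vertex.
Deleting a small open disc around the spokes, if there are any, leaves a base on whose boundary the ends of the series edges of $M$ appear in their original order.
Hence $M\in\mcs(c_i,c_j)$, as required.

Otherwise each $M^+$ contains cycles $X_M$ and $Y_M$ whose intersection number in $S$ is odd.
As $H_1(S;\mbz/2\mbz)$ is finite, we may assume that the homology classes of $X_M$ and $Y_M$ do not depend on $M$.
Cycles belonging to distinct $M,M'\in\mcm$ can meet only at $\omega$.
So $X_M$ and $Y_{M'}$ both pass through $\omega$ and cross there.
On the other hand, $X_M$ and $X_{M'}$ do not cross, since on an orientable surface every class has self-intersection zero.

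Fix distinct $M',M''\in\mcm$.
The four spokes of $X_{M'}$ and $Y_{M''}$ cut the remaining spokes into four intervals, two on each side of $X_{M'}$ at $\omega$.
For every other $M\in\mcm$, the cycle $X_M$ uses both intervals on one side, and $Y_M$ uses an interval on the other side.
Thus $M$ uses at least three of the four intervals, which contradicts $(*)$.
\end{proof}

\begin{lemma}\label{lem:escher}
Condition {\rm(C3)} holds.
\end{lemma}
\begin{proof}
Suppose that $\gen{c^2}$ is clean and $\gen{c}$ is not.
By subdividing, some member of $\mcf$ is a minor of a graph $H$ with every edge labelled $c$.
Draw the vertices of $H$ with their half-edges as disjoint stars in the lower half-plane, with the leaves on the axis.
Make each edge of $H$ a crossing bundle of its own, labelled $c$ or $c^{-1}$.
This gives a pattern $\pi$ with $H\in\mcg(\pi)$.

In a $\pi$-graph, a closed walk that passes through bands an even number of times has weight in $\gen{c^2}$.
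Hence every model contains a cycle that passes through bands an odd number of times. Since all bands are twisted, this cycle is one-sided in $\Sigma(\pi)$.
A fixed surface has only boundedly many disjoint one-sided curves, a contradiction.
\end{proof}

\begin{lemma}\label{lem:holes}
Conditions {\rm(C1)}, {\rm(C4)}, and {\rm(C5)} hold.
\end{lemma}
\begin{proof}
If $\{1\}$ is not clean, then $\mcf$ has a balanced planar member by (C2), and we are done.
So assume that no model is balanced.

Suppose that $K$ is a subgroup and that $\gen{K,b_1,\dots,b_m}$ is not clean.
By subdividing, some member of $\mcf$ is a minor of a simple graph $H$ in which the edges of some matching have labels among $b_1,\dots,b_m$ and all other edges have labels in $K$.
Let $d=|V(H)|$ and $G_n=G_n(K,d;b_1,\dots,b_m)$.
Then $G_n-Z$ has an $H$ minor whenever $|Z|\leq n-d$: the paths from Lemma \ref{lem:route} represent the matching, and cluster edges represent the other edges.
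So $G_n$ has arbitrarily many disjoint models when $n$ is large.

First let $K=\{1\}$.
The weight of a closed walk is then determined by its crossings with the rays $\rho_i$, and hence by its homotopy class in the plane punctured at $p_1,\dots,p_m$.
Consider a set of disjoint models that use cluster edges, and its cuts $\sigma_1,\dots,\sigma_m$.
Together with the point $\infty$, the cuts form a connected closed subset of the sphere containing all the punctures.
Each component of its complement is simply connected, so a model avoiding the cuts would be balanced.
By \eqref{eq:cut}, the set has size at most $md$.
Hence for large $n$ there are two disjoint models $M$ and $M'$ without cluster edges.

For $m=1$ and $b_1=c$, the model $M$ is a subgraph of a $c$-cylinder. This proves (C1).

For $m=2$ and $(b_1,b_2)=(a,b)$, we may assume that two of the points $p_1,p_2,\infty$ lie in the same face of $M$.
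Indeed, if not, then two of them lie outside the face of $M$ containing $M'$, and so they lie in the same face of $M'$.
Delete from the sphere the third point and an arc joining the other two that avoids $M$ and the third point.
What remains is an annulus containing $M$, whose core goes once around the third point.
The weight of the core is conjugate to $a^{\pm1}$, $b^{\pm1}$, or $(ab)^{\pm1}$, so one of $\gen{a}$, $\gen{b}$, $\gen{ab}$ is not clean.
This proves (C4).

For (C5), suppose that $\gen{b}$ and $\gen{a,bab^{-1}}$ are clean and $\gen{a,b}$ is not.
Let $K=\gen{a}$, $m=1$, and $b_1=b$, and take $d+1$ disjoint models in $G_n$.
They all use cluster edges since $\gen{b}$ is clean, and they all meet $\rho_1$ since $K$ is clean.
Let $Q$ be the cluster through which their cut $\sigma_1$ passes, and let $M$ be one of the models with no vertex in $Q$.
Then $M$ and all half-discs other than that of $Q$ lie in the simply connected set $U=\mathbb{R}^2\setminus\sigma_1$.

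Fix a point of $U\setminus\rho_1$. For a vertex $v$ in $U$, let $j(v)$ be the signed number of crossings with $\rho_1$ of a curve in $U$ from this point to $v$. This does not depend on the curve.
Shift at each $v\in V(M)$ by $b^{j(v)}$.
A cluster edge of $M$ at $v$ then has its label in $b^{j(v)}Kb^{-j(v)}$, and every other edge of $M$ has label $1$.

Any two clusters on the same side of $Q$ are joined by a curve above the axis that avoids $\sigma_1$ and $\rho_1$.
So $j$ is constant on the clusters to the left of $Q$, and also on those to the right.
A curve in $U$ from a left cluster to a right cluster can be closed up by passing over $Q$, crossing $\sigma_1$ once and avoiding $\rho_1$.
The resulting closed curve has winding number $\pm1$ about $p_1$, so the two constants differ by one.
Thus all labels of $M$ lie in a conjugate of $\gen{a,bab^{-1}}$, a contradiction.
\end{proof}

\subsection{Enlarging the subgroup}\label{sec:grow}

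A \emph{$(c_1,\dots,c_m)$-system of order $n$} in $G$ is a central null $n$-mesh together with $mn$ disjoint handles. The handles are divided into $m$ classes of size $n$, and each handle of the $i$-th class has weight $c_i$ in one of its two directions.
We allow $m=0$.

\begin{lemma}\label{lem:grow}
For all $m\geq0$ and $n\geq2$ there exists $N\geq n$ with the following property.
Suppose that $G$ has no hitting set of size at most $N$, and has a $(c_1,\dots,c_m)$-system of order $N$ such that $K=\gen{c_1,\dots,c_m}$ is clean.
Then $G$ has a $(c_1,\dots,c_m,c)$-system of order $n$ for some $c\notin K$.
\end{lemma}
\begin{proof}
Let $t=n|\Gamma|$, $q=n+2t$, $s=2mq+6t$, and $N=12ts$.
Let $W$ be the mesh of the given system.
Call its first $s$ rows \emph{upper} and its next $s$ rows \emph{lower}.
Take $12t$ disjoint groups of $s$ consecutive columns, and let $W_i$ be the submesh formed by the $i$-th group and the lower rows.
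These submeshes are disjoint.

Let $J_i$ be obtained from $G-V(W_i)$ by putting back each nail of $W_i$, together with the edge by which its column of $W$ reaches it from above.
Let $A_i$ be the set of these nails.
They have degree one in $J_i$, and every $A_i$-path in $J_i$ is a handle of $W_i$.

\begin{claim}
For some $i$, the graph $J_i$ has $t$ disjoint $A_i$-paths with weight outside $K$.
\end{claim}
\begin{proof}
Suppose not.
By Theorem \ref{thm:pap}, for each $i$ some set $Y_i\subseteq V(J_i)$ of size at most $2t-2$ meets all such paths.
Replacing nails by their neighbours, we may assume that $Y_i$ avoids $W_i$.
The digraph with an arc from $i$ to $j$ whenever $Y_i$ meets $W_j$ has out-degree less than $2t$, so its underlying graph is $4t$-colourable and has an independent set of size three.
After renumbering, $Z=Y_1\cup Y_2\cup Y_3$ avoids $W_1\cup W_2\cup W_3$. Note that $|Z|+2\leq s$.

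Two lower rows avoid $Z$, so $W_1$, $W_2$, and $W_3$ lie in one block $B$ of $W-Z$.
Let $L$ be the block of $G-Z$ containing $B$.
Since $|Z|\leq N$, there is a model in $G-Z$.
If it lay in a block other than $L$, there would be a separation of order at most $|Z|+1$ with $W_1$ on one side and the model on the other, contrary to the centrality of $W$.
So $L$ contains a model, and is therefore not $K$-balanced.
By Lemma \ref{lem:ear}, $G-Z$ has a $B$-path $P$ with weight outside $K$. Let $u$ and $v$ be its ends.

As $B$ is 2-connected, it has two disjoint paths from $\{u,v\}$ to $W_1\cup W_2\cup W_3$, each meeting this union only in its last vertex.
We may assume that neither path meets $W_3$.
We show that $(W\cap J_3)-Z$ has two disjoint paths from $\{u,v\}$ to $A_3$.
By Menger's theorem, it suffices to find one such path avoiding an arbitrary vertex $x$.
One of the two paths above avoids $x$, and it ends in $W_1$, say.
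The graph $W_1-x$ is connected, and it meets a column of $W$ that avoids $Z\cup\{x\}$.
Follow this column up to an upper row avoiding $Z\cup\{x\}$. Follow that row to a column of the third group avoiding $Z\cup\{x\}$, and descend to $A_3$.
This gives the required path.

The two disjoint paths so obtained lie in $W-Z$ and have their ends in $B$, so they lie in $B$.
Together with $P$ they form an $A_3$-path in $J_3-Z$ of weight $\gamma(P)$, contrary to the choice of $Y_3$.
\end{proof}

Fix $i$ as in the claim, and choose $q$ handles of $W$ from each class.
A set of fewer than $2mq$ vertices misses an upper row, a column of the $i$-th group, and a column starting at an end of a chosen handle.
By Menger's theorem, the $2mq$ ends can therefore be joined to $A_i$ by disjoint paths in $W\cap J_i$.
This extends the chosen handles, without changing their weights, to a set $\mcq$ of disjoint $A_i$-paths in $J_i$.

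It remains to separate the old and new handles, which we do by a familiar rerouting argument (compare \cite{ThoYoo}).
Let $\mcp$ be a set of $t$ disjoint $A_i$-paths in $J_i$ with weight outside $K$, using as few edges outside $\bigcup\mcq$ as possible.
Suppose that some $Q\in\mcq$ meets $\bigcup\mcp$ although neither of its ends lies in $\bigcup\mcp$.
Follow $Q$ from an end $x$ to its first vertex $y$ on a path $P\in\mcp$, and let $u$ and $v$ be the ends of $P$.
Writing $xQyPu$ for the path that follows $Q$ from $x$ to $y$ and then $P$ to $u$, we have
\[\gamma(uPv)=\gamma(xQyPu)^{-1}\,\gamma(xQyPv).\]
So we may assume that $\gamma(xQyPv)\notin K$.
The subpath $uPy$ has an edge outside $\bigcup\mcq$, because $y\in V(Q)$ and $u\notin V(Q)$.
Replacing $P$ by $xQyPv$ therefore contradicts the choice of $\mcp$.

Hence every member of $\mcq$ that meets $\bigcup\mcp$ shares an end with a member of $\mcp$, and there are at most $2t$ such members.
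At least $n$ paths of each class remain.
Since $t=n|\Gamma|$, some $n$ paths of $\mcp$ have the same weight $c\notin K$.
With the mesh $W_i$, these paths form the required system.
\end{proof}

\begin{cor}\label{cor:system}
For every $n$ there exists $N$ such that, if $G$ has a central null $N$-mesh and no hitting set of size at most $N$, then $G$ has a $(c_1,\dots,c_m)$-system of order $n$ for which $\gen{c_1,\dots,c_m}$ is not clean.
\end{cor}
\begin{proof}
Start with $m=0$ and apply Lemma \ref{lem:grow} for as long as the subgroup is clean.
The subgroup grows at each step, so there are fewer than $|\Gamma|$ steps, and the orders can be fixed in advance.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Call a pattern \emph{critical} if it has at most two bundles, their labels generate a subgroup that is not clean, and the labels of every proper subset of the bundles generate a clean subgroup.

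\begin{lemma}\label{lem:critical}
Suppose that {\rm(C1)--(C5)} hold, and let $\pi$ be a critical pattern.
Then for every $k$, the class $\mcg(\pi)$ contains a disjoint union of $k$ members of $\mcf$.
\end{lemma}
\begin{proof}
If $\pi$ is empty, then $\mcf$ has a balanced planar member by (C2), and the lemma follows.
Otherwise it suffices to find one of the following in $\Sigma(\pi)$:
\begin{itemize}
\item an arc as in Lemma \ref{lem:curves}(b) such that $\gen{a,wbw^{-1}}$ is not clean;
\item a simple closed curve of weight $g$ such that $\gen{g}$ is not clean.
\end{itemize}
Given the arc, we apply (C2) and Lemma \ref{lem:curves}(b).
Given a two-sided curve, we apply (C1) and Lemma \ref{lem:curves}(a).
If the curve is one-sided, then the boundary of a M\"obius band around it is a two-sided curve of weight $g^2$, and $\gen{g^2}$ is not clean by (C3).

Suppose that $\pi$ has one bundle.
If it is a series bundle, take an arc in the half-plane with both ends in its interval.
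Otherwise take a simple closed curve passing once through its band.

Now suppose that $\pi$ has two bundles, labelled $a$ and $b$. Then $\gen{a}$ and $\gen{b}$ are clean and $\gen{a,b}$ is not.
If both are series bundles, take an arc in the half-plane between their intervals.

If only the bundle labelled $a$ is a series bundle, join two points of its interval to the two ends of the band by disjoint arcs in the half-plane, and connect these arcs through the band.
This gives an arc of weight $b$ with both ends in the series interval, and $\gen{a,bab^{-1}}$ is not clean by (C5).

If neither is a series bundle, then up to symmetry the four intervals occur in the order $aabb$, $abab$, or $abba$.
In each case they can be paired by two disjoint arcs in the half-plane, each joining intervals of different bundles.
This gives a simple closed curve passing once through each band. Its weight is $g=a^{\pm1}b^{\pm1}$, and $\gen{g}$ is not clean by (C4).
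\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are necessary by Lemmas \ref{lem:series}, \ref{lem:escher}, and \ref{lem:holes}.
Suppose that they hold.
We define an \EP{} function $f$ by induction, starting with $f(1)=0$. Let $k\geq2$.

Up to moving the intervals along the axis, there are finitely many critical patterns.
By Lemmas \ref{lem:critical} and \ref{lem:realize}(a), there is therefore an integer $n_0\geq2$ with the following property: a null $n_0$-mesh with disjoint handles following a critical pattern, at least $n_0$ in each bundle, gives $k$ disjoint models.
Let $n$ be large in terms of $n_0$.
Let $N$ be given by Corollary \ref{cor:system} for $n$, let $\theta$ be given by Lemma \ref{lem:central} for $N$, and set
\[f(k)=2f(k-1)+3\theta+N.\]

Suppose that $G$ has neither $k$ disjoint models nor a hitting set of size at most $f(k)$.
By Lemma \ref{lem:central} and Corollary \ref{cor:system}, after shifting $G$ has a $(c_1,\dots,c_m)$-system of order $n$ such that $\gen{c_1,\dots,c_m}$ is not clean.
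Keep a smallest set of classes of handles whose weights generate a subgroup that is not clean.
By (C6), at most two classes are kept.

By Ramsey's theorem, each kept class contains $16n_0$ handles that have the same weight from left to right and are pairwise in series, pairwise nested, or pairwise crossing.
If two classes are kept, we thin them further.
Consider the left ends, or the right ends, of the first class, together with the left ends, or the right ends, of the second.
Keeping the lower half of the set with the smaller median and the upper half of the other puts the two sets in disjoint intervals.
After doing this for all four combinations, $n_0$ handles of each class remain.
For a class in series, the intervals spanned by its left ends and by its right ends overlap, so their union is one interval disjoint from those of the other class.

The remaining handles therefore follow a pattern.
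Its labels are the kept elements $c_i$ or their inverses, so it is critical.
By the choice of $n_0$, the graph $G$ has $k$ disjoint models, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHJ} H. Bruhn, M. Heinlein, and F. Joos, Frames, $A$-paths, and the Erd\H{o}s-P\'osa property, \emph{SIAM J. Discrete Math.} 32 (2018), 1246--1260.

\bibitem{BJS} H. Bruhn, F. Joos, and O. Schaudt, Erd\H{o}s-P\'osa property for labelled minors: 2-connected minors, arXiv:1805.00426.

\bibitem{Chu} M. Chudnovsky, J. Geelen, B. Gerards, L. Goddyn, M. Lohman, and P. Seymour, Packing non-zero $A$-paths in group-labelled graphs, \emph{Combinatorica} 26 (2006), 521--532.

\bibitem{ErdPos} P. Erd\H{o}s and L. P\'osa, On independent circuits contained in a graph, \emph{Canad. J. Math.} 17 (1965), 347--352.

\bibitem{GeeGer} J. Geelen and B. Gerards, Excluding a group-labelled graph, \emph{J. Combin. Theory Ser. B} 99 (2009), 247--253.

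\bibitem{Gol} J. P. Gollin, K. Hendrey, O. Kwon, S. Oum, and Y. Yoo, A unified Erd\H{o}s-P\'osa theorem for cycles in graphs labelled by multiple abelian groups, \emph{Math. Ann.} 393 (2025), 2507--2559.

\bibitem{HJW} T. Huynh, F. Joos, and P. Wollan, A unified Erd\H{o}s-P\'osa theorem for constrained cycles, \emph{Combinatorica} 39 (2019), 91--133.

\bibitem{KwoYoo} O. Kwon and Y. Yoo, Erd\H{o}s-P\'osa property of $A$-paths in unoriented group-labelled graphs, \emph{Combinatorica} 46 (2026), Article 9.

\bibitem{MMW} R. McCarty, C. McFarland, and P. Wollan, The structure of group-labeled graphs forbidding an immersion, arXiv:2603.08820.

\bibitem{Pap} G. Pap, Packing non-returning $A$-paths, \emph{Combinatorica} 27 (2007), 247--251.

\bibitem{Ree} B. Reed, Mangoes and blueberries, \emph{Combinatorica} 19 (1999), 267--296.

\bibitem{RobSey} N. Robertson and P. D. Seymour, Graph minors. V. Excluding a planar graph, \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

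\bibitem{RST} N. Robertson, P. Seymour, and R. Thomas, Quickly excluding a planar graph, \emph{J. Combin. Theory Ser. B} 62 (1994), 323--348.

\bibitem{ThoYoo} R. Thomas and Y. Yoo, Packing $A$-paths of length zero modulo a prime, arXiv:2009.12230.

\bibitem{Tho} C. Thomassen, On the presence of disjoint subgraphs of a specified type, \emph{J. Graph Theory} 12 (1988), 101--111.

\bibitem{Wol} P. Wollan, Packing cycles with modularity constraints, \emph{Combinatorica} 31 (2011), 95--126.

\end{thebibliography}

\end{document}
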